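\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\Frobet}{\textup{Frob\'et}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\fh}{\mathrm{fh}}
\newcommand{\eff}{\mathrm{eff}}
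\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\RigSm}{\mathrm{RigSm}}
\newcommand{\RigNor}{\mathrm{RigNor}}
\newcommand{\RigCor}{\mathrm{RigCor}}
\newcommand{\catD}{\mathbf{D}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\RigDA}{\mathbf{RigDA}}
\newcommand{\RigDM}{\mathbf{RigDM}}
\newcommand{\Psh}{\mathbf{Psh}}
\newcommand{\PST}{\mathbf{PST}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\pt}{pt}

\begin{document}
\title{Effective motives with and without transfers via barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Vezzani's equivalence between $\RigDA^{\eff}_{\Frobet}(B^{\Perf},\Lambda)$ and $\RigDM^{\eff}_{\et}(B^{\Perf},\Lambda)$, for a normal rigid analytic variety $B$ over a perfect complete non-archimedean field. We filter the presheaf of correspondences to a smooth variety by degree. The first step is the variety itself, and each further quotient is contracted by moving the points of a cycle to their barycenter. The proof uses neither the localization theorem nor any change of base. It covers algebraic varieties as well, and works for every commutative ring $\Lambda$.
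\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Effective \'etale motives over a base $B$ come in two versions. Both are obtained from complexes of presheaves on smooth $B$-varieties by imposing \'etale descent and homotopy invariance. For $\DA^{\eff}_{\et}(B,\Lambda)$ one takes ordinary presheaves, following Morel and Voevodsky \cite{mv}. For $\DM^{\eff}_{\et}(B,\Lambda)$ one takes presheaves with transfers \cite{voe-tri}. Their rigid analytic counterparts go back to Ayoub \cite{ayoub-rig}. In each setting, forgetting transfers is a functor $o_{\tr}$ with a left adjoint $a_{\tr}$, and one asks whether this adjunction is an equivalence.

For stable rational motives the answer is positive by work of Morel over a perfect field, and of Cisinski and D\'eglise over excellent geometrically unibranch schemes \cite[Theorems 16.1.4 and 16.2.18]{cd}. Ayoub \cite[Th\'eor\`eme B.1]{ayoub-h1} treated effective rational motives over normal schemes of characteristic $0$. Vezzani \cite{vezz} extended his method to rigid varieties and to characteristic $p$, where one passes to the perfection of the base and inverts Frobenius. Bambozzi and Vezzani \cite{bv} combined this with a rigidity theorem to obtain a comparison with only the residue characteristic inverted in the coefficients, under a finiteness assumption on cohomological dimension. Recently Zhang \cite{zhang} proved the stable comparison over all noetherian schemes of finite dimension, with arbitrary coefficients.

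Our aim is a short proof of the following statement (Theorem \ref{main}). For $\Q$-algebras it is the main theorem of Vezzani \cite[Theorem 4.1]{vezz}.

\begin{thm*}
Let $K$ be a perfect field, complete for a possibly trivial non-archimedean norm. For every normal rigid variety $B$ over $K$ and every commutative ring $\Lambda$, the functor
\[
\LL a_{\tr}\colon\RigDA^{\eff}_{\Frobet}(B^{\Perf},\Lambda)\to\RigDM^{\eff}_{\et}(B^{\Perf},\Lambda)
\]
is an equivalence of triangulated categories.
\end{thm*}

The proof in \cite{vezz} embeds both sides in a third category of motives, built on all normal varieties over $B$. Its main step is descent along pseudo-Galois covers for motives without transfers. This rests on the localization triangle, on a continuity theorem for the Frobenius tower, on base change for finite maps and on a stratification argument. We use none of these, and work over the single base $B$ throughout.

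We show directly that $\Lambda(X)\to o_{\tr}\Lambda_{\tr}(X)$ is a motivic equivalence when $X$ is \'etale over an affine space. Filter $\Lambda_{\tr}(X)$ by the degree of effective correspondences. The first step is $\Lambda(X)$, up to Frobenius. The $n$-th quotient is generated by families of $n$ points of $X$, modulo the families that split into two smaller ones. By Hensel's lemma a family splits locally unless all its points coincide. Near such a collision we can use the coordinates to move the $n$ points linearly to their barycenter. At the end the family is $n$ times a single point, and so it splits if $n\geq2$. Thus the $n$-th quotient is contractible.

Several ingredients have antecedents. The description of correspondences by Galois orbits is due to Suslin and Voevodsky \cite{sv}. The filtration by symmetric powers is classical in topology, and was used motivically by Voevodsky \cite{voe-slice}. A linear contraction in \'etale coordinates also lies at the heart of the proof of the localization theorem \cite[Theorem 3.2.21]{mv}. Proposition \ref{descend} is standard, and we prove it by the method of \cite[Proposition 3.1.3]{voe-tri}. The closest work in spirit is that of Zhang \cite{zhang,zhang2}, who studies symmetric powers of tori by induction on stabilizers, using averaging in the tame case and elementary symmetric polynomials in the wild case. Those arguments concern stable motives of schemes, and also involve restriction to closed fibers and telescopes of power maps. What we add is the observation that a single homotopy contracts each higher quotient of the degree filtration (Lemma \ref{contract}).

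Section \ref{sec:top} describes the stalks of the $\Frobet$-topology. Section \ref{sec:cor} studies correspondences as multivalued functions and recalls the two categories of motives. The theorem is proved in Section \ref{sec:main}.

\section{The Frob\'et-topology and its points}\label{sec:top}

\begin{assu}
The field $K$ is perfect, of characteristic exponent $p$, and complete for a non-archimedean norm. Varieties are separated rigid analytic varieties over $K$. If the norm is trivial, they are separated $K$-schemes locally of finite type, affinoid means affine, and the unit ball $\B^1$ is $\A^1$. We fix a normal variety $B$ and a commutative ring $\Lambda$.
\end{assu}

We write $X^{(-r)}\to X$ for the $r$-th relative Frobenius, which is the identity if $p=1$. It is finite and surjective. If $X$ is a reduced affinoid, it corresponds to $\mcO(X)\subset\mcO(X)^{1/p^r}$.

By a \emph{point} of $X$ we mean a geometric point. If the norm is trivial, this is a point with values in a fixed algebraic closure $C$ of $K$. Otherwise we view $X$ as an adic space, which does not change its \'etale topos \cite[\S2.1]{huber}. A point is then a map $\Spa(C,C^+)\to X$, where $C$ is a complete algebraically closed extension of $K$ and $C^+$ is an open bounded valuation subring. Its \emph{center} is the image of the closed point. We let $(C,C^+)$ range over a fixed set, large enough for every element of the adic space of every variety to be a center.

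Let $\pt(X)$ be the set of points of $X$. The functor $\pt$ preserves fiber products. It sends \'etale covers and finite surjective maps to surjections, and Frobenius to a bijection. A morphism out of a reduced variety is determined by its effect on points.

We use the following foundational facts, all of which are also classical for schemes.
\begin{enumerate}[(F1)]
\item The integral closure of an affinoid domain in a finite extension of its fraction field is finite over it \cite[\S6.1.2]{BGR}. Normalization is finite and surjective, and a connected normal variety is not a finite union of proper Zariski closed subsets \cite[\S2]{conrad}.
\item Finite maps preserve Zariski closed subsets, and are closed as maps of adic spaces \cite[\S9.4.4]{BGR}, \cite[\S1.4]{huber}.
\item A smooth variety over $S$ is locally \'etale over some $\A^d_S$ \cite[Corollary 1.6.10]{huber}, and is normal if $S$ is.
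\item For $s\in\pt(S)$, the colimit of the rings $\mcO(U)$ over the affinoid \'etale neighborhoods $U$ of $s$ is a strictly henselian local ring \cite[\S2.5]{huber}.
\end{enumerate}
We recall how they give the usual form of Hensel's lemma.

\begin{lemma}\label{hensel}
Let $\pi\colon T\to S$ be finite, $V\to T$ \'etale and $s\in\pt(S)$. For each point $\tau$ of $T$ above $s$, choose a lift $v_\tau\in\pt(V)$. After base change to an \'etale neighborhood of $s$, the map $V\to T$ has a section sending each $\tau$ to $v_\tau$.
\end{lemma}

\begin{proof}
Assume $S$ affinoid and let $R$ be the ring in (F4). Then $\mcO(T)\otimes_{\mcO(S)}R$ is a product of strictly henselian local rings, one for each $\tau$. This proves the lemma for schemes. In the analytic case it proves the lemma when $V\to T$ is finite \'etale, and it reduces the general case to that of a single $\tau$.

The center of $\tau$ is then the only element of $T$ above the center of $s$. Since $\pi$ is closed, any open neighborhood of it becomes all of $T$ after shrinking $S$. By \cite[Lemma 2.2.8]{huber}, near $v_\tau$ the space $V$ is open in a finite \'etale cover $\overline V$ of an open subspace of $T$. Shrink $S$ so that this subspace is $T$ and $\overline V$ has a section through $v_\tau$. Shrink again so that the section lands in $V$.
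\end{proof}

\begin{dfn}[{\cite[Definition 2.12]{vezz}}]
Let $\mcS=\RigSm/B^{\Perf}$ be the 2-colimit, under base change, of the categories of quasi-compact smooth varieties over $B^{(-m)}$, for $m\geq0$. A \emph{$\Frob$-cover} is a finite, surjective, radicial map. The \emph{$\Frobet$-topology} on $\mcS$ is generated by \'etale covers and $\Frob$-covers.
\end{dfn}

An object of $\mcS$ is thus represented by a variety $S$ smooth over some $B^{(-m)}$, and equally by each $S_k=S\times_{B^{(-m)}}B^{(-k)}$ with $k\geq m$. A morphism $S\to X$ in $\mcS$ is a $B$-morphism $S_k\to X$ for large $k$. We regard $S^{(-r)}$ as smooth over $B^{(-m-r)}$. Frobenius factors as $S^{(-r)}\to S_{m+r}\to S$, and both maps are bijective on points. So $\pt$ is a faithful functor on $\mcS$, and Frobenius is a monomorphism in $\mcS$.

A \emph{standard cover} of $S$ is a family $\{U_i^{(-r)}\to S\}$, where $\{U_i\to S\}$ is an \'etale cover by finitely many connected affinoids.

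\begin{lemma}\label{standard}
A sieve in $\mcS$ is $\Frobet$-covering if and only if it contains a standard cover.
\end{lemma}

\begin{proof}
Standard covers are $\Frobet$-covers. Frobenius is natural, and the \'etale varieties over $S^{(-r)}$ are the $U^{(-r)}$ with $U$ \'etale over $S$. Hence standard covers are stable, up to refinement, under pullback, composition and change of representative. They refine \'etale covers, so it remains to refine a $\Frob$-cover $S'\to S$. Let $U\subset S$ be a connected affinoid, with preimage $U'$. Then $\mcO(U')$ is a domain whose fraction field is purely inseparable over that of $\mcO(U)$. By normality, $\mcO(U')\subset\mcO(U)^{1/p^r}$ for large $r$. So $U^{(-r)}\to S$ factors through $S'$.
\end{proof}

\begin{dfn}
A \emph{neighborhood} of $s\in\pt(S)$ is an object $U^{(-r)}$, where $U$ is a connected affinoid \'etale neighborhood of $s$. The \emph{stalk} of a presheaf $F$ on $\mcS$ is the colimit $F_s$ of its values on the neighborhoods of $s$. We denote by $aF$ the $\Frobet$-sheaf associated with $F$, and call $F$ \emph{locally zero} if $aF=0$.
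\end{dfn}

By Lemma \ref{standard} and quasi-compactness, stalks have their usual properties. They are exact, $F_s=(aF)_s$, and a section of $aF$ is determined by its germs. In particular, a family of germs $(f_s)_{s\in\pt(S)}$ defines a section in $aF(S)$ if, on some neighborhood of each point, it is the family of germs of one section of $F$.

\section{Correspondences and rigid motives}\label{sec:cor}

Let $\RigNor/B$ be the category of quasi-compact normal varieties over $B$. Its \emph{$\fh$-topology} is generated by the finite families whose disjoint union is finite and surjective. Such families are stable under composition, and under base change followed by normalization. So every covering sieve contains one. In \cite{vezz,bv} transfers are defined by $\fh$-sheafification. We first make this definition concrete.

\begin{dfn}
Let $S\in\RigNor/B$ and let $X$ be any variety over $B$. A \emph{correspondence} from $S$ to $X$ is a function $\alpha\colon\pt(S)\to\Lambda[\pt(X)]$ with the following property. There is a finite surjective map $\pi\colon T\to S$, with $T$ normal, such that on each connected component of $T$
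\[
\alpha(\pi\tau)=\sum_i\lambda_i[x_i(\tau)]
\]
for finitely many $\lambda_i\in\Lambda$ and $B$-morphisms $x_i$ from that component to $X$. We say that $T$ \emph{splits} $\alpha$. Correspondences form a $\Lambda$-module $\Cor(S,X)$.

Replacing $\Lambda$ by $\N$ gives the monoid $E(S,X)$ of \emph{effective} correspondences. We write $E_n(S,X)$ for the set of those of constant degree $n$. They satisfy $\alpha\pi=[x_1]+\dots+[x_n]$ for suitable $x_i\colon T\to X$.
\end{dfn}

Correspondences pull back along maps $S'\to S$, and push forward along maps $e\colon X\to Y$ by $e_*[x]=[e(x)]$.

\begin{lemma}\label{fh}
The presheaf $\Cor(-,X)$ is the $\fh$-sheaf associated with $\Lambda(X)=\Lambda[\Hom_B(-,X)]$.
\end{lemma}

\begin{proof}
Let $M(S)$ be the module of all functions $\pt(S)\to\Lambda[\pt(X)]$. This is an $\fh$-sheaf, because $\pt$ preserves fiber products, and $\fh$-covers and normalizations are surjective on points. The map $\Lambda(X)\to M$ is injective on every connected $T$. Indeed, by (F1), finitely many distinct morphisms $T\to X$ take distinct values at some point. The sheafification of $\Lambda(X)$ therefore consists of the sections of $M$ which are locally in the image of $\Lambda(X)$. These are the correspondences.
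\end{proof}

\begin{lemma}\label{primes}
Let $S\in\RigNor/B$ be a connected affinoid.
\begin{enumerate}
\item The commutative monoid $E(S,X)$ is free. Its basis, whose elements we call \emph{primes}, is also a $\Lambda$-basis of $\Cor(S,X)$.
\item If $X$ is affinoid, every element of $E_1(S,X)$ is induced by a $B$-morphism $S^{(-r)}\to X$ for some $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=\mcO(S)$. For a finite normal extension $L$ of $\Frac A$, let $T_L$ be the affinoid defined by the integral closure of $A$ in $L$. Every correspondence is split by some $T_L$. Two homomorphisms from $\mcO(T_L)$ to a field which agree on $A$ are conjugate under $G=\Aut(L/\Frac A)$ \cite[Ch.~V, \S2, no.~3]{bourbaki}. So $G$ is transitive on the fibers of $\pt(T_L)\to\pt(S)$.

By the injectivity shown in the last proof, the correspondences split by $T_L$ form the module $\Lambda[\Hom_B(T_L,X)]^G$, and the effective ones form the monoid $\N[\Hom_B(T_L,X)]^G$. Both are free on the orbit sums. Enlarging $L$ sends distinct orbit sums to distinct orbit sums, which proves (1). An element of degree $1$ is a $G$-invariant map $x\colon T_L\to X$. Then $x^*$ takes values in $\mcO(T_L)^G$, which lies in some $A^{1/p^r}$. This proves (2).
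\end{proof}

Suppose that a finite map $S'\to S$ in $\RigNor/B$ is bijective on points. The inverse bijection is then an effective correspondence, split by $S'$, and the map identifies correspondences, effective or not, on $S$ and on $S'$. In particular $E(-,X)$ is a presheaf on $\mcS$. We write $E(X)_s$ for its stalk. For $\Sigma\subset\pt(X)$, let $E(X)_{s,\Sigma}$ be the submonoid of germs $\alpha$ such that $\alpha(s)$ is supported in $\Sigma$.

\begin{prop}\label{lift}
Let $e\colon X\to Y$ be an \'etale map of varieties over $B$, and let $s$ be a point of $S\in\mcS$.
\begin{enumerate}
\item Let $\alpha\in E(X)_s$. If $e$ is injective on the support of $\alpha(s)$, then it is injective on the support of $\alpha(s')$ for every point $s'$ of some neighborhood of $s$.
\item If $e$ is injective on $\Sigma\subset\pt(X)$, then $e_*\colon E(X)_{s,\Sigma}\to E(Y)_{s,e(\Sigma)}$ is an isomorphism.
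\item $E(X)_s=\bigoplus_{x\in\pt(X)}E(X)_{s,x}$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a finite map $\pi\colon T\to S$ and morphisms $x_1,\dots,x_n\colon T\to X$. For a point $s'$ of $S$, let $I(s')$ be the set of all $x_i(\tau)$ with $\pi\tau=s'$. The locus of $s'$ such that $e$ is not injective on $I(s')$ is Zariski closed. Indeed, it is the union of the images of the loci
\[
\{(\tau,\tau')\in T\times_ST:\ ex_i(\tau)=ex_j(\tau'),\ x_i(\tau)\neq x_j(\tau')\},
\]
which are Zariski closed because $Y$ is separated and the diagonal of $X\times_YX$ is open and closed. This proves (1).

Applying (1) to the sum of two germs with the same image gives injectivity in (2). For surjectivity, take $\gamma\in E(Y)_{s,e(\Sigma)}$ and write $\gamma\pi=\sum[y_i]$. By Lemma \ref{hensel}, after shrinking $S$ we can lift each $y_i$ to a map $x_i\colon T\to X$ which sends the points above $s$ into $\Sigma$. Shrink again so that $e$ is injective on every $I(s')$. Then $\sum[x_i(\tau)]$ is the only cycle supported in $I(\pi\tau)$ with image $\gamma(\pi\tau)$. It therefore depends only on $\pi\tau$, and defines a preimage of $\gamma$.

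For (3), let $I\subset\pt(X)$ be finite. Apply (2) to the fold map $\bigsqcup_{x\in I}X\to X$, with $\Sigma$ consisting of the point $x$ in the $x$-th copy for each $x\in I$. Since $E(S,-)$ turns finite disjoint unions into products, we get $E(X)_{s,I}=\bigoplus_{x\in I}E(X)_{s,x}$.
\end{proof}

An effective correspondence $\alpha$ of degree $n\geq1$, or a germ of one, is \emph{decomposable} if it is a sum of elements of degrees $k$ and $n-k$ with $0<k<n$. It is \emph{concentrated} at $s$ if $\alpha(s)=n[x]$ for some $x$.

\begin{cor}\label{dec}
Let $\alpha\in E(X)_s$ be a germ of positive degree.
\begin{enumerate}
\item If $\alpha$ is not concentrated at $s$, it is decomposable.
\item If $e\colon X\to Y$ is \'etale and $e_*\alpha$ is decomposable, then $\alpha$ is decomposable.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Proposition \ref{lift}(3). In (2) we may thus assume $\alpha\in E(X)_{s,x}$. The summands of $e_*\alpha$ then lie in $E(Y)_{s,e(x)}$, and they lift by Proposition \ref{lift}(2).
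\end{proof}

We turn to motives. By Lemma \ref{fh}, the category $\RigCor/B^{\Perf}$ of \cite[Definition 3.6]{vezz} has the same objects as $\mcS$, and morphisms $\Cor(S,X)$. Let $\Psh$ be the category of presheaves of $\Lambda$-modules on $\mcS$, and $\PST$ that of $\Lambda$-linear presheaves on $\RigCor/B^{\Perf}$. Their representable objects $\Lambda(X)$ and $\Lambda_{\tr}(X)$ are projective generators. The restriction $o_{\tr}\colon\PST\to\Psh$ is exact and preserves sums. Its left adjoint $a_{\tr}$ sends $\Lambda(X)$ to $\Lambda_{\tr}(X)$.

Frobenius is invertible as a correspondence. By Lemma \ref{standard}, a presheaf with transfers is therefore locally zero if and only if its associated \'etale sheaf vanishes.

\begin{dfn}
Let $\mcN\subset\catD(\Psh)$ be the localizing subcategory generated by the complexes with locally zero homology and by the cones of the maps $\Lambda(\B^1_X)\to\Lambda(X)$, for $X\in\mcS$. Define $\mcN_{\tr}\subset\catD(\PST)$ in the same way, using $\Lambda_{\tr}$. We set
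\[
\RigDA^{\eff}_{\Frobet}(B^{\Perf},\Lambda)=\catD(\Psh)/\mcN,\qquad
\RigDM^{\eff}_{\et}(B^{\Perf},\Lambda)=\catD(\PST)/\mcN_{\tr}.
\]
\end{dfn}

These Verdier quotients are the homotopy categories of the Bousfield localizations used in \cite[Definitions 3.5 and 3.9]{vezz}. The quotient functors preserve sums.

\begin{lemma}\label{homotopy}
Let $Q\in\Psh$. Suppose that there is a map $H\colon Q\otimes\Lambda(\B^1_B)\to aQ$ which is zero along the section $0$ and is the canonical map along the section $1$. Then $Q\in\mcN$.
\end{lemma}

\begin{proof}
The cone of $Q\otimes\Lambda(\B^1_B)\to Q$ lies in $\mcN$. This holds for representables, hence for all $Q$, since $-\otimes\Lambda(\B^1_B)$ is exact and preserves sums. So the sections $0$ and $1$ induce the same map modulo $\mcN$. The map $Q\to aQ$ is then both zero and invertible modulo $\mcN$.
\end{proof}

\section{The comparison of motives with and without transfers}\label{sec:main}

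\begin{thm}\label{main}
For every normal variety $B$ over $K$ and every commutative ring $\Lambda$, the functor $\LL a_{\tr}$ induces an equivalence of triangulated categories
\[
\RigDA^{\eff}_{\Frobet}(B^{\Perf},\Lambda)\cong\RigDM^{\eff}_{\et}(B^{\Perf},\Lambda).
\]
\end{thm}

The proof has three steps.
\begin{enumerate}
\item The adjunction $(\LL a_{\tr},o_{\tr})$ passes to the quotient categories.
\item Its unit is invertible on $\Lambda(X)$ when $X$ is an affinoid with \'etale coordinates.
\item These objects generate, and the theorem follows formally.
\end{enumerate}

\begin{prop}\label{descend}
We have $o_{\tr}(\mcN_{\tr})\subset\mcN$ and $\LL a_{\tr}(\mcN)\subset\mcN_{\tr}$.
\end{prop}

\begin{proof}
Both functors preserve sums, so it suffices to consider generators. The functor $o_{\tr}$ preserves complexes with locally zero homology. The map $\Lambda_{\tr}(\B^1_X)\to\Lambda_{\tr}(X)$ is split surjective, and Lemma \ref{homotopy} applies to its kernel with the homotopy $[x,z]\mapsto[x,tz]$. This proves the first inclusion.

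The functor $\LL a_{\tr}$ sends $\Lambda(\B^1_X)\to\Lambda(X)$ to $\Lambda_{\tr}(\B^1_X)\to\Lambda_{\tr}(X)$. It remains to show that it preserves complexes with locally zero homology. It is right $t$-exact and preserves sums, so
\[
H_i(\LL a_{\tr}M)=\varinjlim_kH_i(\LL a_{\tr}\,\tau_{\geq-k}\tau_{\leq i}M).
\]
It therefore suffices to prove that all $L_ia_{\tr}F$ are locally zero when $F$ is a locally zero presheaf.

First let $F=F_{\mcV}$ be the cokernel of $\bigoplus\Lambda(V_j)\to\Lambda(X)$, for a standard cover $\mcV=\{V_j\to X^{(-r)}\to X\}$. Since Frobenius is a monomorphism, the augmented \v{C}ech complex
\[
\cdots\to\bigoplus_{j,k}\Lambda(V_j\times_{X^{(-r)}}V_k)\to\bigoplus_j\Lambda(V_j)\to\Lambda(X)
\]
is a projective resolution of $F_\mcV$. After applying $a_{\tr}$ we may replace $X$ by $X^{(-r)}$, and so assume $r=0$. For $V$ \'etale over $X$, Lemma \ref{primes}(1) and Proposition \ref{lift}(2),(3) give an isomorphism, natural in $V$,
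\[
\Lambda_{\tr}(V)_s\cong\bigoplus_{x\in\pt(X)}\Lambda[V_x]\otimes_{\Z}E(X)_{s,x}^{\mathrm{gp}}.
\]
Here $V_x$ is the set of points of $V$ above $x$, and $\mathrm{gp}$ denotes group completion. The augmented \v{C}ech complex of the nonempty set $\bigsqcup_j(V_j)_x$ is contractible. Hence all stalks of $\LL a_{\tr}F_{\mcV}$ are acyclic.

In general, every section of $F$ vanishes on a standard cover. This gives an exact sequence $0\to F'\to\bigoplus F_{\mcV}\to F\to0$, in which $F'$ is again locally zero. Thus $(L_0a_{\tr}F)_s=0$, and $(L_ia_{\tr}F)_s\cong(L_{i-1}a_{\tr}F')_s$ for $i\geq1$. We conclude by induction on $i$.
\end{proof}

The second step contains the geometry. Its key lemma is proved right after it.

\begin{prop}\label{unit}
Let $X$ be an affinoid with an \'etale map $e\colon X\to Y=\A^d_{B^{(-m)}}$. Then the cone of $\Lambda(X)\to o_{\tr}\Lambda_{\tr}(X)$ lies in $\mcN$.
\end{prop}

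\begin{proof}
Write $E_n=E_n(-,X)$. Let $F_n\subset o_{\tr}\Lambda_{\tr}(X)$ be the subpresheaf generated by $E_1,\dots,E_n$. Let $D_n\subset E_n$ be the subpresheaf of decomposable elements, and put
\[
Q_n=\Lambda[E_n]/\Lambda[D_n].
\]
On a connected affinoid, Lemma \ref{primes}(1) shows that $F_n$ is free on the primes of degree at most $n$, and that $Q_n$ is free on the primes of degree $n$. Hence the maps
\[
\Lambda(X)\to F_1,\qquad Q_n\to F_n/F_{n-1},\qquad\varinjlim_nF_n\to o_{\tr}\Lambda_{\tr}(X)
\]
are isomorphisms on stalks, where for the first we also use Lemma \ref{primes}(2). By Lemma \ref{contract} below, $Q_n\in\mcN$ for $n\geq2$. So $\mcN$ contains each $F_n/F_1$, and hence their sequential colimit.
\end{proof}

\begin{lemma}\label{contract}
In the notation of the preceding proof, $Q_n\in\mcN$ for every $n\geq2$.
\end{lemma}

\begin{proof}
We construct a homotopy as in Lemma \ref{homotopy}.

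\textit{Step 1: the barycenter.} Write $n=qn'$, where $q=p^c$ and $n'$ is invertible in $K$. Let $\sigma_q$ be the $q$-th elementary symmetric polynomial. For $z_1,\dots,z_n$ in an algebraically closed extension $C$ of $K$, put
\[
b(z_1,\dots,z_n)=\bigl(\sigma_q(z_1,\dots,z_n)/n'\bigr)^{1/q}.
\]
In characteristic $0$ this is the arithmetic mean. It is always symmetric. It satisfies $b(z,\dots,z)=z$, because the identity $(1+z)^n=(1+z^q)^{n'}$ gives $\binom nq=n'$ in $K$. We extend $b$ coordinatewise to points of $C^d$.

\textit{Step 2: the homotopy in affine space.} Let $S\in\mcS$, $\alpha\in E_n(S)$ and $t\in\B^1_B(S)$. We choose the representative $S$ so that $t$ is a function on it. If $\alpha(s)=\sum[x_i]$, the points $e(x_i)$ lie in the fiber $C^d$ of $\pt(Y)$ over the image of $s$ in $\pt(B)=\pt(B^{(-m)})$. Set
\[
h_t\alpha(s)=\sum_{i=1}^n\Bigl[\,t(s)\,e(x_i)+(1-t(s))\,b\bigl(e(x_1),\dots,e(x_n)\bigr)\Bigr].
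\]
If $T$ splits $\alpha$, then the barycenter is a morphism on $T^{(-c)}$, and $T^{(-c)}$ splits $h_t\alpha$. Thus $h_t\alpha\in E_n(S,Y)$. It commutes with pullback in $S$ and has the following properties.
\begin{enumerate}[(i)]
\item $h_1\alpha=e_*\alpha$, and $h_0\alpha$ is $n$ times an element of $E_1(S,Y)$.
\item If $\alpha$ is concentrated at $s$, then $h_t\alpha(s)=e_*\alpha(s)$.
\item If $\alpha$ is decomposable, so is $h_t\alpha$.
\end{enumerate}
For (iii), divide the sum defining $h_t\alpha$ according to the two summands of $\alpha$, keeping the barycenter of the whole of $\alpha$ in both parts.

\textit{Step 3: lifting to $X$.} For $s\in\pt(S)$ we define a germ $H(\alpha,t)_s\in(Q_n)_s$. If $\alpha$ is not concentrated at $s$, it is $0$. If $\alpha(s)=n[x]$, then by (ii) and Proposition \ref{lift}(2) there is a unique $\beta\in E(X)_{s,x}$ with $e_*\beta=h_t\alpha$, and $H(\alpha,t)_s$ is the class of $\beta$. By Corollary \ref{dec}(2),
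\begin{equation}\label{vanish}
H(\alpha,t)_s=0\quad\text{whenever the germ of $h_t\alpha$ at $s$ is decomposable.}
\end{equation}

We check that these germs come, near each point $s$, from one section of $Q_n$. If $\alpha$ is not concentrated at $s$, it is decomposable on a neighborhood by Corollary \ref{dec}(1). All the germs vanish there, by (iii) and \eqref{vanish}.

Suppose that $\alpha$ is concentrated at $s$. Represent $\beta$ on a neighborhood $U$ on which $e_*\beta=h_t\alpha$. By Proposition \ref{lift}(1), we may assume that $e$ is injective on the support of $\alpha(s')+\beta(s')$ for every $s'\in\pt(U)$. We claim that the class of $\beta$ has germ $H(\alpha,t)_{s'}$ at every such $s'$.
\begin{itemize}
\item If $\alpha$ is concentrated at $s'$, then $e_*\beta(s')=e_*\alpha(s')$ by (ii). Hence $\beta(s')=\alpha(s')$, and $\beta$ is the lift which defines $H(\alpha,t)_{s'}$.
\item Otherwise the germ of $\alpha$ at $s'$ is decomposable. So is that of $e_*\beta=h_t\alpha$ by (iii), and so is that of $\beta$ by Corollary \ref{dec}(2). Both germs in the claim are then zero.
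\end{itemize}
We obtain a section $H(\alpha,t)\in aQ_n(S)$. It commutes with pullback in $S$, since its germs do.

\textit{Step 4: conclusion.} By (iii) and \eqref{vanish}, $H(\alpha,t)=0$ for decomposable $\alpha$. So $H$ extends linearly to a map $Q_n\otimes\Lambda(\B^1_B)\to aQ_n$. Since $n\geq2$, the correspondence $h_0\alpha$ is decomposable by (i), and $H(\alpha,0)=0$. Finally, $H(\alpha,1)$ is the class of $\alpha$. Indeed, where $\alpha$ is concentrated the lift $\beta$ is $\alpha$ itself, and elsewhere both germs vanish by Corollary \ref{dec}(1). Lemma \ref{homotopy} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{descend}, $\LL a_{\tr}$ and $o_{\tr}$ induce an adjunction between the two quotient categories. Both functors preserve sums. The objects on which the unit is invertible therefore form a localizing subcategory $\mathcal{L}$. By Proposition \ref{unit}, it contains $\Lambda(X)$ for every affinoid $X$ with \'etale coordinates.

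By (F3), any $X\in\mcS$ has a finite open cover by such affinoids. Their intersections are of the same kind, as $X$ is separated. Modulo $\mcN$, the object $\Lambda(X)$ is isomorphic to the \v{C}ech complex of this cover, so it lies in $\mathcal{L}$. Hence $\mathcal{L}$ is the whole category, and $\LL a_{\tr}$ is fully faithful. Its essential image is then a localizing subcategory containing all the generators $\Lambda_{\tr}(X)$, so it is essentially surjective.
\end{proof}

Taking $B=\Spa K$, or $p=1$, or the trivial norm gives the following cases. For $\Q$-algebras they are \cite[Theorems 4.2, 4.3 and 4.18]{vezz}.

\begin{cor}
For every commutative ring $\Lambda$, the functor $\LL a_{\tr}$ gives equivalences
\begin{enumerate}
\item $\RigDA^{\eff}_{\Frobet}(K,\Lambda)\cong\RigDM^{\eff}_{\et}(K,\Lambda)$;
\item $\RigDA^{\eff}_{\et}(B,\Lambda)\cong\RigDM^{\eff}_{\et}(B,\Lambda)$, if $K$ has characteristic $0$;
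\item $\DA^{\eff}_{\Frobet}(B^{\Perf},\Lambda)\cong\DM^{\eff}_{\et}(B^{\Perf},\Lambda)$, if $B$ is a normal algebraic variety over a perfect field.
\end{enumerate}
In all cases transfers are defined by $\fh$-sheafification.\qed
\end{cor}

\begin{rmk}
The stable comparison follows formally from the effective one by passing to symmetric spectra, as in \cite[Corollary 4.20]{vezz}. Our barycenter depends on the characteristic of $K$. The argument thus includes rigid varieties over $p$-adic fields, but not the schemes of mixed characteristic treated in \cite{zhang}.
\end{rmk}

\end{document}
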